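# Sharp limits for plasmode simulation studies of causal estimators

Claude

*Autonomous unpublished manuscript*

## Abstract

A plasmode simulation aims to produce data that behave like a real cohort, except that the treatment effect is known. We ask when such a study, built from $N$ real records and allowed $B$ runs, can correctly report how an arbitrary estimator would perform at sample size $m$ under the real treatment and outcome mechanisms. Suppose the outcome is binary, the $d$ bounded covariates have any distribution, and the propensity score and outcome regression have Hölder smoothness $\alpha$ and $\beta$. We prove that the largest such $m$ is, up to a factor $N^{o(1)}$,

$$\min\left\{N,\;\; N^{2(\alpha+\beta)/d},\;\; N^{2\max(\alpha,\beta)/d}\log B\right\}.$$

The impossibility half covers every simulation design. For any practical $B$, the limit is attained by keeping the real values of the less smooth mechanism and generating the other from deliberately noisy fits. Generating data from machine learning fits tuned for prediction falls short by a power of $N$. We also construct a doubly robust plasmode study that is valid for all estimators, and show that this double robustness necessarily costs exponentially many runs. A parallel result holds for arbitrary learners without smoothness assumptions.

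## 1. Introduction

Plasmode simulation is used when theory does not say how an estimator will behave in complex health care data. Real records supply the complexity, and an injected treatment effect supplies a truth against which to score the estimator (Franklin et al., 2014). The exercise is informative only if injecting the truth does not alter the features of the data on which performance depends.

Shaw et al. (2025) compared two common frameworks. *Sample Treatment* resamples covariates and treatment together and generates the outcome. *Generate Treatment* generates the treatment as well. For inverse probability of treatment weighting (IPTW) with a correct parametric propensity model, they showed that the first framework displays a spurious bias and the second does not. They advised using Generate Treatment with flexibly fitted models. Related proposals use deep generative models (Parikh et al., 2022; Athey et al., 2024) or assign placebo treatments to real controls (Huber et al., 2013).

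How far any of these designs can be trusted has remained unclear. Guarantees for model-based resampling, such as those of Tang and Westling (2024), concern estimators already known to be asymptotically linear. Advani et al. (2019) showed that two popular designs can rank estimators wrongly. Karim (2026) showed that a fitted outcome model favors estimators that resemble it. He argued that every established design trades realism against other requirements, while noting that this is not a proven impossibility for all designs. For prediction algorithms, where no effect has to be injected, Luo and Barber (2024) showed that black-box evaluation needs a source much larger than the sample size of interest.

We determine the limit over all designs and give constructions that attain it. We first define the ideal plasmode distribution and the class of all simulation studies. We then describe the constructions, state the results, and compare the frameworks. Complete proofs are in the Supplementary Materials.

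## 2. Motivating setting

### 2.1 Notation and estimands

The source consists of $N$ i.i.d. records $O=(W,A,Y)\sim P$ in $\mathcal O=[0,1]^d\times\{0,1\}^2$. Write

$$g(w)=P(A=1\mid W=w),\qquad r=\frac{g}{1-g},\qquad Q(w)=P(Y=1\mid W=w,A=0).$$

We assume $\eta\le g,Q\le1-\eta$ for a fixed $\eta\in(0,1/4]$. The outcome distribution among the treated is unrestricted. So is the distribution of $W$, which may be discrete, continuous or singular.

The **ideal plasmode distribution** $P^\star$ draws $(W,A)$ from $P$ and then draws $Y\sim\mathrm{Bernoulli}\{Q(W)\}$. It has the real covariates, the real treatment mechanism and the real untreated risk, and its treatment effect is exactly zero. Both frameworks above would target $P^\star$ in a null scenario if their fitted models were perfect. If the real effect is null, then $P^\star=P$.

Other effects are injected afterwards. For example, retaining each event among the treated with probability $\rho$ gives a relative risk of exactly $\rho$.

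We consider two models for what the investigator knows.

- **Smooth model.** The functions $g$ and $Q$ lie in Hölder balls of known orders $\alpha,\beta>0$ and radius $L\ge1$. Order $\gamma$ means that the derivatives up to order $k=\lceil\gamma\rceil-1$ are bounded by $L$, and those of order $k$ are $(\gamma-k)$-Hölder with constant $L$. We write $s=\max(\alpha,\beta)$.
- **Supplied-fits model.** The investigator holds fits $g^\circ,Q^\circ$ with values in $[\eta,1-\eta]$, trained on other data by any method. All that is known is that their $L_4(P)$ errors are at most $\delta_g$ and $\delta_Q$, which tend to zero. This follows the structure-agnostic viewpoint of Balakrishnan et al. (2023).

### 2.2 Estimators

We place no conditions on the estimator. It enters through a measurable **score** $F:\mathcal O^m\to[0,1]$. The score may indicate that a confidence interval covers the truth, that a test rejects, or that one estimator is closer to the truth than another. Randomness from effect injection or from the estimator is averaged into $F$. Our constructions need only an unbiased evaluation of $F$ with values in $[0,1]$.

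The quantity that a simulation study should report is

$$\theta(P,F)=(P^\star)^mF,$$

the expected score on $m$ independent ideal records.

## 3. Plasmode simulation

A **study with $B$ runs** is any randomized procedure that reads the source, submits at most $B$ datasets in $\mathcal O^m$, receives their scores, and reports a number $\hat\theta$. The datasets may be chosen adaptively and the scores combined in any way. The definition includes all the designs in Section 1, as well as reweighting and extrapolation across scenarios. The best achievable error is

$$R(N,m,B)=\inf_{\text{studies}}\ \sup_{P,F}\ E\,|\hat\theta-\theta(P,F)|.$$

In the supplied-fits model, the supremum also ranges over the fits. Always reporting $1/2$ shows that $R\le1/2$.

Our constructions attach two numbers $\hat Q$ and $\hat r$ to a record. In the supplied-fits model they are $Q^\circ(W)$ and $g^\circ(W)/\{1-g^\circ(W)\}$. In the smooth model they are **single-use fits**, computed from nearby donor records that serve no other record.

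Single-use fits are noisy but have very small bias. Their noise is harmless because a Bernoulli draw depends only on the mean of its success probability, an observation familiar from exact simulation (Łatuszyński et al., 2011). Using each donor once keeps the simulated records independent. Nearest-neighbor donors have been used for a related purpose in conditional independence testing (Sen et al., 2017).

**Table 1.** Two ways to convert a source record into a simulated record.

| | Keep Treatment | Keep Outcome |
|---|---|---|
| Record used | Any record | An untreated record, accepted with probability $\eta(1+\hat r)/2$ |
| Covariates | Real $W$ | Real $W$ |
| Treatment | Real $A$ | $\mathrm{Bernoulli}\{\hat r/(1+\hat r)\}$ |
| Outcome | $\mathrm{Bernoulli}(\hat Q)$ | Real $Y$ |

The **plain study** uses Keep Treatment when $\beta\ge\alpha$ (with supplied fits, when $\delta_Q\le\delta_g$), and Keep Outcome otherwise. It draws each dataset without replacement from the converted records $X_1,\dots,X_n$ and averages the scores. Keep Outcome is a reweighted version of the placebo design of Huber et al. (2013).

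The **corrected study** uses $n$ further records. Each defines a signed measure $\kappa$ on $\mathcal O$, of total mass one, by

$$
\begin{aligned}
\kappa\phi={}&(1-A)\phi(W,0,Y)+A\phi(W,1,0)\\
&+\{A\hat Q+(1-A)\hat r(Y-\hat Q)\}\{\phi(W,1,1)-\phi(W,1,0)\}.
\end{aligned}\tag{1}
$$

This is the augmented IPTW estimate of $P^\star\phi$ from one record (Robins et al., 1994). We use it as though it were a simulated record. Let $[x]$ denote the point mass at $x$, put $\kappa_i(z)=(1-z)[X_i]+z\kappa_i$, and define

$$U(z)=\operatorname*{average}_{i_1,\dots,i_m\ \text{distinct}}\{\kappa_{i_1}(z)\otimes\cdots\otimes\kappa_{i_m}(z)\}F=\sum_{k\ge0}z^kU_k. \tag{2}$$

The plain study is a Monte Carlo estimate of $U_0$. The corrected study of order $K$ is a Monte Carlo estimate of $U_0+\dots+U_K$, clipped to $[0,1]$. Each run replaces at most $K$ records of a plain dataset and carries a positive or negative weight, as in quasiprobability sampling (Pashayan et al., 2015).

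## 4. Theoretical limits for every plasmode framework

**Theorem 1 (smooth model).** *Let $m=N^{\mu+o(1)}$, and let $B\to\infty$ with $\log B=N^{\lambda+o(1)}$, where $\mu>0$ and $\lambda\ge0$. Put*

$$\mu^*=\min\left\{1,\ \frac{2(\alpha+\beta)}d,\ \frac{2\max(\alpha,\beta)}d+\lambda\right\}.$$

*(a) If $\mu<\mu^*$, then $R\to0$. This is achieved by the plain study when $\lambda=0$ and by the corrected study when $\lambda>0$.*

*(b) If $\mu>\mu^*$, then $\liminf R>0$. If $\mu^*<\mu<1$, then $R\to1/2$, so no study improves on a constant guess.*

*(c) If $\mu<\min(1,2s/d)$, the unconditional law of a plain dataset is within total variation distance $o(1)$ of $(P^\star)^m$, uniformly over the model. If $2s/d<\mu<1$, the worst-case distance tends to one for every method of generating a dataset from the source.*

The three terms of $\mu^*$ have different causes.

The first is sampling error in the source, the obstacle identified by Luo and Barber (2024). The bias found by Shaw et al. (2025) is of this order, $N^{-1/2}$, and is negligible against a standard error of order $m^{-1/2}$ when $m=o(N)$.

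The second is a limit on information. It already applies to the single mean $P^\star Y$, and its exponent is familiar from the estimation of such means (Robins et al., 2008; Newey and Robins, 2018). What is new is that the expected score of *every* estimator can be recovered up to the same limit.

The third is specific to simulation. By part (c), no generator of datasets is doubly robust in the sense of rates: it can benefit from the smoother mechanism, but not from both. A study can overcome this by combining many datasets with signed weights. Between the exponents $2s/d$ and $\min\{1,2(\alpha+\beta)/d\}$, however, the number of runs that is necessary and sufficient is $\exp(N^{\mu-2s/d+o(1)})$.

The reason for the third limit is as follows. Suppose untreated non-cases are slightly scarce in some very small covariate regions. The untreated risk is then higher there, so the ideal data contain extra cases in those regions. A generator would have to locate the regions from records that are *absent*. Below the spacing of the source records, absence carries too little information.

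The same three limits hold without smoothness.

**Theorem 2 (supplied-fits model).** *Let $\delta=\min(\delta_g,\delta_Q)$ and $B\to\infty$. Then $R\to0$ requires $m=o(N)$. Given $m=o(N)$:*

*(a) $R\to0$ if $m\delta^2\to0$.*

*(b) $R\to0$ if $m\delta_g^2\delta_Q^2\to0$ and $(1+m\delta^2)\log N=o(\log B)$.*

*(c) $R\to1/2$ if $m\delta_g^2\delta_Q^2\to\infty$ or if $\log B=o(m\delta^2)$.*

Finally, a fit that predicts optimally cannot also simulate optimally. Write $P_N$ for the empirical distribution of the source.

**Theorem 3 (fits tuned for prediction).** *In the smooth model, consider a study that averages scores over datasets whose records are i.i.d. given the source and the fits. Suppose covariates are drawn from $P_N$ and outcomes from $\mathrm{Bernoulli}\{\tilde Q(W)\}$, where $\tilde Q$ is any fit to the source with*

$$\sup_P E\,P_N(\tilde Q-Q)^2=O(N^{-2\beta/(2\beta+d)}).$$

*If $mN^{-2\beta/(2\beta+d)}\to\infty$, the worst-case error of this study tends to one. The same holds with $(g,\alpha)$ in place of $(Q,\beta)$ when treatments are drawn from a fit $\tilde g$.*

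## 5. Comparison of the frameworks

Table 2 evaluates the exponents for $d=12$. The first two rows are the upper limits given by Theorem 3. The last two are exact.

**Table 2.** Limit on the exponent $\mu$ in $m=N^\mu$.

| Framework | $(\alpha,\beta)=(2,2)$ | $(1,4)$ | $(4,1)$ | $(6,6)$ |
|---|---|---|---|---|
| Generate Treatment, tuned fits | 1/4 | 1/7 | 1/7 | 1/2 |
| Sample Treatment, tuned fit | 1/4 | 2/5 | 1/7 | 1/2 |
| Plain study (optimal for polynomial $B$) | 1/3 | 2/3 | 2/3 | 1 |
| Corrected study (optimal for unlimited $B$) | 2/3 | 5/6 | 5/6 | 1 |

## 6. Discussion

The results suggest the following guidance for a benchmark that must be fair to estimators whose behavior is not known in advance. Simulated datasets should be smaller than the source and drawn without replacement. Whichever of treatment and outcome is harder to model should be kept real. The other should be generated from fits chosen for low bias, with their noise independent across records.

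This does not contradict Shaw et al. (2025), whose comparison takes $m=N$ and a correct parametric propensity model. It shows that the preference for Generate Treatment does not extend to arbitrary estimators when the mechanisms must be learned.

Two features can make the problem easier. If the support of $W$ meets only $O(2^{jd_0})$ dyadic cubes of side $2^{-j}$, with $d_0\ge1$, the proof below gives the upper bounds with $d_0$ in place of $d$. If $F$ is a sum of terms that each involve at most $K$ records, then $U_k=0$ for $k>K$, and for fixed $K$ double robustness has polynomial cost.

The results have limitations. They are worst-case over scores, and particular estimators may be evaluated correctly at larger $m$. The first two lower bounds below use rough covariate densities, and none assumes that the real effect is simpler than the untreated risk. We treat a binary outcome and a point treatment. We determine exponents only, have not optimized logarithmic factors, and report no numerical experiments.

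# SUPPLEMENTARY MATERIALS

## S1. Mathematical details for Section 4

### S1.1 Overview

We first show that a good estimate of the law of one record yields a good estimate of every expected score. We then construct the single-use fits and bound the error of the two studies. Three lower bounds complete the proofs of Theorems 1 and 2, and a last argument proves Theorem 3.

Throughout, $N$ is large, $\|\cdot\|$ is an $L_2$ norm, and $c,C$ are positive constants that do not depend on $N,m,B,K,P$ or $F$.

### S1.2 Formal mathematical argument

#### Preliminaries: from one record to a whole dataset

**Lemma 1.** *Let $\nu$ be a probability measure. Let $\kappa_1,\dots,\kappa_n$ be i.i.d. random complex measures with total mass one and bounded total variation. Suppose that*

$$E\kappa_1=(1+u)\nu,\qquad \chi^2=\nu|u|^2,\qquad E|\kappa_1\phi|^2\le C_0\,\nu|\phi|^2\ \text{ for all bounded }\phi .$$

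*For $m\le n$ and $0\le F\le1$, let $U$ be the average of $(\kappa_{i_1}\otimes\cdots\otimes\kappa_{i_m})F$ over distinct ordered indices. If $x=C_0m/n$, $y>0$ and $x+y\le1$, then*

$$E|U-\nu^mF|^2\le(x+y)(1+\chi^2/y)^m .$$

*Proof.* Symmetrizing $F$ changes neither $U$ nor $\nu^mF$. Since each $\kappa_i$ has mass one, we may also subtract $\nu^mF$ from $F$. The Hoeffding (1948) decomposition under $\nu^m$ is then

$$F=\sum_{\emptyset\ne S\subset\{1,\dots,m\}}F_{|S|}(o_S),\qquad \sum_{l\ge1}\binom ml\|F_l\|^2\le1,$$

where $F_l$ integrates to zero in each argument. Put $F_0=0$.

The statistic $U$ is itself a U-statistic in the $\kappa_i$. With $\bar\kappa=E\kappa_1$, its own decomposition gives

$$E|U|^2=\sum_{j=0}^m\binom mj^2\binom nj^{-1}E|h_j|^2,\qquad h_j=\Big\{\bigotimes_{i\le j}(\kappa_i-\bar\kappa)\otimes\bar\kappa^{\,m-j}\Big\}F .$$

Because $\kappa_i-\bar\kappa$ annihilates constants, only sets $S\supset\{1,\dots,j\}$ contribute to $h_j$. In each further coordinate of $S$, integration against $\bar\kappa$ equals integration against $u\nu$, which multiplies the norm by at most $\chi$. Apply the bound involving $C_0$ to the first $j$ coordinates in turn, and then the Cauchy–Schwarz inequality:

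$$
\begin{aligned}
E|h_j|^2&\le C_0^j\Big\{\sum_i\binom{m-j}i\chi^i\|F_{j+i}\|\Big\}^2\\
&\le C_0^j(1+\chi^2/y)^m\sum_i\binom{m-j}iy^i\|F_{j+i}\|^2 .
\end{aligned}
$$

Now use $\binom mj/\binom nj\le(m/n)^j$ and $\binom mj\binom{m-j}{l-j}=\binom ml\binom lj$. This gives

$$E|U|^2\le(1+\chi^2/y)^m\sum_{l\ge1}\binom ml\|F_l\|^2(x+y)^l,$$

and the sum is at most $x+y$. ∎

When $x\le1/2$, the choices $y=\max(x,m\chi^2)$ and $y=1/2$ give, respectively,

$$E|U-\nu^mF|^2\le C(x+m\chi^2)\quad\text{if }m\chi^2\le1/2, \tag{S1}$$

$$E|U-\nu^mF|^2\le e^{2m\chi^2}\quad\text{for every }\chi. \tag{S2}$$

#### The single-use fits and their bias

Put

$$\ell=\lceil\log^2N\rceil,\qquad n_0=\lfloor N/\log^8N\rfloor,\qquad \varepsilon_\gamma^2=N^{-\min(1,\,2\gamma/d)}\log^{11}N .$$

**Lemma 2.** *In the smooth model one can compute $n_0$ records $(W,A,Y,\hat Q,\hat r)$ from the source. Outside an event of probability $O(1/N)$, they coincide with records that have the following properties conditionally on a pilot sample.*

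1. *They are i.i.d., with $(W,A,Y)\sim P$, $0\le\hat Q\le1$ and $1\le1+\hat r\le2/\eta$.*
2. *Given $W$, the three quantities $(A,Y)$, $\hat Q$ and $\hat r$ are independent.*

*Moreover, the conditional biases $b_Q(W)=E(\hat Q\mid W)-Q(W)$ and $b_r(W)=E(\hat r\mid W)-r(W)$ satisfy, on average over the pilot,*

$$E\|b_Q\|^2\le C\varepsilon_\beta^2,\qquad E\|b_r\|^2\le C\varepsilon_\alpha^2,\qquad E\|b_Qb_r\|^2\le C\varepsilon_{\alpha+\beta}^2 .$$

*Proof.*

**Step 1: construction.** Set aside $n_0$ pilot records and $n_0$ recipients. Split the rest evenly into one treatment pool and one outcome pool for each level $j=0,\dots,j_*$, where $j_*=\lceil\log_2N\rceil$. Discard the treated records from the outcome pools.

At level $j$, partition $[0,1]^d$ into dyadic cubes $I$ of side $2^{-j}$. The records of a level-$j$ pool that lie in $I$ form a queue of donors. Let $k_I$ be the number of pilot records in $I$, and call $I$ *active* if $k_I\ge\ell$. For the analysis, extend each pool to an infinite i.i.d. sequence. The queues are then independent i.i.d. sequences, and Step 4 shows that the extension is rarely used.

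Let $v(w)\in\mathbb R^q$ list the monomials of degree less than $s$. A *reading* at $w$, of either type, is made as follows. At each level whose cube $I\ni w$ is active, remove donors from the queue one at a time. Stop with success as soon as

$$v(w)=\sum_il_iv(W_i)\quad\text{for some weights with}\quad\sum_i|l_i|\le q. \tag{S3}$$

Stop with failure if $k_I$ donors do not suffice. At the finest successful level, take the weights of least Euclidean norm satisfying (S3). Return $\sum l_iY_i$ for an outcome reading and $\sum l_iA_i$ for a treatment reading. Let $H$ be the side of the cube used. If no level succeeds, return zero and put $H=1$.

For each recipient, $\hat Q$ is the average of $\ell$ outcome readings, clipped to $[\eta/2,1-\eta/2]$. Form $\hat g_1,\dots,\hat g_\ell$ in the same way, each from $\ell$ new treatment readings, and put

$$\hat r=\sum_{k=1}^\ell\hat g_1\cdots\hat g_k .$$

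Readings use consecutive segments of i.i.d. queues, ending at stopping times. Given the pilot and the recipients, they are therefore independent, and the law of each depends on its recipient only through $W$. This proves properties 1 and 2.

**Step 2: the size of $H$.** Among any $k+1$ vectors in $\mathbb R^q$, choose a basis of their span with maximal volume. By Cramer's rule, every other vector is a combination of the basis with coefficients in $[-1,1]$. This is the barycentric spanner argument of Awerbuch and Kleinberg (2008).

At most $q$ of the vectors therefore lack a representation (S3) in terms of the others. For exchangeable vectors, a given one lacks it with probability at most $q/(k+1)$. The covariate law of a recipient in $I$ is at most $1/\eta$ times that of a donor in $I$. Hence

$$\Pr(\text{the first }k\text{ donors do not suffice}\mid W\in I)\le\frac{q}{\eta(k+1)}. \tag{S4}$$

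Count an inactive cube as a failure. The failure probability in any cube is then at most $C\ell/(k_I+1)$. Since $E(k_I+1)^{-1}\le\{n_0P(I)\}^{-1}$, level $j$ fails with overall probability at most $C\ell2^{jd}/n_0$.

For $1\le j\le j_*$, the event $H=2^{-(j-1)}$ implies failure at level $j$. For any fixed $\gamma>0$ it follows that

$$EH^{2\gamma}\le N^{-2\gamma}+\sum_{j=1}^{j_*}2^{-2\gamma(j-1)}\min\{1,C\ell2^{jd}/n_0\}\le C\varepsilon_\gamma^2 . \tag{S5}$$

The last step uses $\min(1,x)\le x^{\min(1,2\gamma/d)}$.

**Step 3: bias.** The stopping rules and weights depend only on covariates, and (S3) reproduces the Taylor polynomial of $Q$ at $w$. An outcome reading thus has bias at most $CE(H^\beta\mid w)$.

Readings are bounded by $q$. If their bias is at most $\eta/4$, Hoeffding's inequality shows that clipping changes the mean of their average by at most $Ce^{-c\ell}$. Otherwise $|b_Q|\le1$, which is at most $4/\eta$ times their bias. The same argument applies to $\bar g=E(\hat g_1\mid w)$, and

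$$E(\hat r\mid w)=\sum_{k=1}^\ell\bar g^{\,k}=\frac{\bar g}{1-\bar g}+O(e^{-c\ell}).$$

Writing $H_Q$ and $H_g$ for the two types of reading, we obtain

$$|b_Q(w)|\le CE(H_Q^\beta\mid w)+Ce^{-c\ell},\qquad |b_r(w)|\le CE(H_g^\alpha\mid w)+Ce^{-c\ell}.$$

The three bias bounds follow from (S5), Jensen's inequality and $x^\beta y^\alpha\le x^{\alpha+\beta}+y^{\alpha+\beta}$.

**Step 4: the queues suffice.** There are $O(N^d)$ cubes, so events of probability $e^{-c\ell}$ can be excluded for all of them at once. By Chernoff's bound we may assume that every active cube has $\ell\le k_I\le2n_0P(I)$.

Given such a pilot, the numbers of donors that the recipients take from one queue of $I$ are i.i.d. They are bounded by $\ell^2k_I$, and by (S4) their mean is at most $C\ell^2P(I)\log N$. By Bernstein's inequality, their total is at most $C\ell^3n_0P(I)$ except with probability $e^{-c\ell}$.

The actual queue has at least $cNP(I)/\log N$ donors except with probability $e^{-c\ell}$. Since $\ell^3n_0=o(N/\log N)$, no queue is exhausted. ∎

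In the supplied-fits model, properties 1 and 2 hold directly with $n_0=N$. There

$$\|b_Q\|\le\delta_Q,\qquad \|b_r\|\le C\delta_g,\qquad \|b_Qb_r\|\le C\delta_g\delta_Q .$$

#### Consistency of the plain and corrected studies

In the smooth model put $e_1=\varepsilon_s$ and $e_2=\varepsilon_{\alpha+\beta}$. In the supplied-fits model put

$$e_1^2=N^{-1}+\min(\delta_g,\delta_Q)^2,\qquad e_2^2=N^{-1}+\delta_g^2\delta_Q^2 .$$

Let $n=\lfloor\eta^2n_0/8\rfloor$. In both models $1/n\le Ce_2^2\le Ce_1^2$.

Use half of the $n_0$ records for the conversion in Table 1. The acceptance probability is at least $\eta^2/2$. Outside an event of probability $e^{-cn_0}$, the first $n$ converted records therefore coincide with a sample $X_1,\dots,X_n$ that is i.i.d. given the pilot. The other half supplies $\kappa_1,\dots,\kappa_n$. The exceptional events add $O(1/N)$ to every bound below, and we disregard them.

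Condition on the pilot, and write the law of $X_1$ as $(1+u_0)P^\star$. Under Keep Treatment, $|u_0|\le|b_Q|/\eta$. Under Keep Outcome, $1+u_0$ at $(w,a,y)$ is proportional to $1+a\,b_r(w)/r(w)$, a nonnegative function whose $P^\star$-mean is at least $\eta$. In either case $u_0$ is bounded, and $\chi_0=\|u_0\|$ satisfies $E\chi_0^2\le Ce_1^2$. Subadditivity of squared Hellinger distance shows that a plain dataset is within total variation distance $C\sqrt m\,e_1$ of $(P^\star)^m$.

Next take expectations in (1), using property 2. The measure $E\kappa_1$ agrees with $P^\star$ on untreated records. Given $W=w$, it puts total mass $g$ on treated records, and its mass at $(w,1,1)$ is

$$g(Q+b_Q)-(1-g)(r+b_r)b_Q=gQ-(1-g)b_rb_Q .$$

Thus $E\kappa_1=(1+u_1)P^\star$, where $\chi_1=\|u_1\|$ satisfies $E\chi_1^2\le Ce_2^2$.

The measure $\kappa_1$ has bounded weights on the four points with covariate value $W$. Each of these points has conditional probability at least $\eta^2$ under $P^\star$. Consequently, for complex $|z|\le2$, Lemma 1 applies to the measures $\kappa_i(z)$ with $\nu=P^\star$, a fixed $C_0$, and $u=(1-z)u_0+zu_1$. We may assume $C_0m/n\le1/2$, since otherwise the bounds to be proved are trivial.

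Apply (S1) at $z=0$ and $z=1$. When $m\chi_z^2\le1/2$,

$$E\{|U(z)-\theta|^2\mid\text{pilot}\}\le Cm(n^{-1}+\chi_z^2).$$

By Markov's inequality, the condition fails with probability at most $C\sqrt m\,e_1$ for $z=0$ and $C\sqrt m\,e_2$ for $z=1$.

To control truncation, apply (S2) on the circle $|z|=2$, where $\|u\|\le\bar\chi:=3\chi_0+2\chi_1$. Cauchy's formula for the coefficients of the polynomial $U(z)-\theta$ gives $\|U_k\|\le2^{-k}e^{m\bar\chi^2}$ for $k\ge1$, in the conditional $L_2$ norm. Hence

$$\Big\|U(1)-\sum_{k\le K}U_k\Big\|\le2^{-K}e^{m\bar\chi^2}.$$

By Markov's inequality, this is at most $2^{-K/2}$ except with probability $Cme_1^2/K$.

It remains to count runs. Expanding (2) writes $\sum_{k\le K}U_k$ as an average, over tuples, of sums of at most $(m+1)^K$ terms. Each term has at most $K$ factors $\kappa_i-[X_i]$, and its other factors are point masses. Each $\kappa_i-[X_i]$ has at most five atoms, with bounded weights. Choosing a tuple, a term and its atoms uniformly at random gives an unbiased one-run estimate bounded by $(Cm)^K$. We have proved the following.

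**Proposition 1.** *In either model, for every $P$ and $F$, the plain study satisfies*

$$E|\hat\theta-\theta|\le C\sqrt m\,e_1+B^{-1/2},$$

*and the corrected study of order $K\ge1$ satisfies*

$$E|\hat\theta-\theta|\le C\sqrt m\,e_2+\frac{Cme_1^2}{K}+2^{-K/2}+\frac{(Cm)^K}{\sqrt B}.$$

Take $K=\lfloor\log B/(8\log N)\rfloor$. For $m\le N$, the last term is at most $B^{-1/4}$. This proves Theorem 1(a), the first half of Theorem 1(c), and Theorem 2(a,b).

#### Preliminaries for the lower bounds

Fix a smooth nonzero function $\varphi:\mathbb R^d\to[0,1]$ supported inside the open unit cube, and put $a_0=\int\varphi^2$. Partition $[0,1]^d$ into $J=h^{-d}$ cubes of side $h$. Let $\varphi_j$ be $\varphi$ translated and rescaled to cube $j$. For bounded coefficients $x_j$, the function $c_0h^\gamma\sum_jx_j\varphi_j$ has Hölder norm $O(c_0)$ at every fixed order up to $\gamma$. The functions $g$ and $Q$ below are smooth transformations of such sums, so they lie in the smooth model when $c_0$ is a small constant. In the supplied-fits model we take $g^\circ=Q^\circ=1/2$.

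In the next two arguments, $P=p/M$ for a finite measure $p$ of mass $M\ge3/4$. A Poisson process with intensity $2Np$ has at least $N$ points except with probability $e^{-cN}$. Then $N$ of its points, chosen at random, form an i.i.d. sample from $P$. It therefore suffices to prove the bounds for studies that observe the whole process.

#### Inconsistency of every study with too few runs

Let $1/h$ be the smallest integer for which $N/J\le a_0/16$. Put $\delta=c_0h^s\asymp N^{-s/d}$ in the smooth model, and $\delta=\min(\delta_g,\delta_Q)$ in the supplied-fits model. We show that

$$m=o(N)\ \text{ and }\ \log B=o(m\delta^2)\quad\Longrightarrow\quad R\to1/2. \tag{S6}$$

Note that $m\delta^2\to\infty$ under these conditions.

Draw independent uniform signs $\sigma_j$, and put $\sigma(w)=\sum_j\sigma_j\varphi_j(w)$. Let $p$ have Lebesgue density $\{1-\delta\sigma(w)\}/4$ at $(w,0,0)$, and density $1/4$ at the other three values of $(a,y)$. Then

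$$g=\frac1{2-\delta\sigma/2},\qquad Q=\frac1{2-\delta\sigma},$$

so $P$ belongs to the model. For a dataset $D$ with $m_j$ records in cube $j$, define

$$S_\sigma(D)=\sum_{i=1}^mY_i\sigma(W_i),\qquad F_\sigma(D)=\mathbf 1\Big\{S_\sigma(D)\ge\frac{a_0m\delta}{16},\ \ \sum_jm_j^2\le2m\Big\}.$$

The statistic $S_\sigma/m$ is the difference between two IPTW estimates that use the fixed propensity scores $(1\mp x)/2$, where $4x/(1-x^2)=\sigma$ and $|x|<1$.

*Ideal datasets score one.* We have $\int\sigma^2=a_0$ and $\int\sigma=O_P(J^{-1/2})=o_P(\delta)$. Therefore

$$P^\star\{Y\sigma(W)\}=\frac1M\int\sigma\,\frac{1-\delta\sigma/4}{2-\delta\sigma}=\frac{a_0\delta}8\{1+o_P(1)\}.$$

Under $(P^\star)^m$, the variance of $S_\sigma$ is at most $m=o(m^2\delta^2)$. Also $E(\sum_jm_j^2-m)\le2m^2/J=o(m)$. Hence $\theta(P,F_\sigma)\to1$ in probability over the signs.

*Submitted datasets score zero.* Given the Poisson process, the signs are independent. The posterior odds of $\sigma_j=1$ are

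$$\exp\Big(N\delta\int\varphi_j\Big)\prod_{i:\,A_i=Y_i=0}\frac{1-\delta\varphi_j(W_i)}{1+\delta\varphi_j(W_i)}\ \le\ e^{N\delta/J}.$$

Whatever was observed, *every* sign therefore has posterior mean at most $N\delta/(2J)\le a_0\delta/32$.

Let $D$ be any dataset computed from the process and independent randomness. Then $S_\sigma(D)=\sum_jc_j\sigma_j$, with known coefficients $0\le c_j\le m_j$. Its posterior mean is at most $a_0m\delta/32$. If $\sum_jm_j^2>2m$, the score is zero. Otherwise Hoeffding's inequality applies. In both cases,

$$\Pr\{F_\sigma(D)=1\}\le\exp(-a_0^2m\delta^2/4096). \tag{S7}$$

Run any study with the score $F\equiv0$. Its submissions are of the kind just considered. By (S7) and a union bound, with probability tending to one they all have $F_\sigma(D)=0$. On this event the study behaves identically under the score $F_\sigma$ and reports the same number. The two correct answers are $0$ and $1-o_P(1)$, which proves (S6).

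Applied to a single generated dataset, (S7) also proves the second half of Theorem 1(c).

#### Inconsistency of every study beyond the doubly robust limit

This argument uses one known score, so it holds for every $B$. It amounts to a lower bound for a single mean, for which we claim no novelty and give a proof for completeness. The method is moment matching (Lepski et al., 1999). Related bounds for treatment effects appear in Zeng et al. (2024) and Jin and Syrgkanis (2024).

Fix an integer $k\ge1$, and let $1/h$ be the smallest integer for which $J\ge N^{1+2/k}$. Put $(\delta_1,\delta_2)=(c_0h^\alpha,c_0h^\beta)$ in the smooth model, and $(\delta_1,\delta_2)=(\delta_g,\delta_Q)$ in the supplied-fits model. We show that

$$m\le N\ \text{ and }\ m\delta_1^2\delta_2^2\to\infty\quad\Longrightarrow\quad R\to1/2. \tag{S8}$$

Independently in each cube, draw $V\sim\mathrm{Binomial}(k+1,1/2)$ and a uniform sign $\xi$. Put

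$$t=1+\frac{V}{k+1},\qquad \zeta=\pm(-1)^V\xi .$$

The choice of $\pm$, common to all cubes, defines two priors. On cube $j$, let $p$ have densities

$$p(w,1,y)=\frac{t+\delta_1\xi\varphi_j(w)}4,\qquad p(w,0,y)=\frac{t+(2y-1)\delta_2\zeta\varphi_j(w)}4 .$$

Then $r=1+\delta_1\xi\varphi_j/t$ and $Q=1/2+\delta_2\zeta\varphi_j/(2t)$, so $P$ belongs to the model.

The two priors give the same mean to every polynomial in $(t,\xi,\zeta)$ of degree at most $k$. Indeed, a monomial can have different means only if $\xi$ and $\zeta$ both have odd powers. Its mean is then $\pm E\{(-1)^Vt^i\}$ with $i\le k$. This is proportional to a finite difference of order $k+1$ of $t^i$, and so vanishes.

The Poisson likelihood of points $o_1,\dots,o_l$ in one cube is $e^{-\Lambda}\prod_{i}2Np(o_i)$, where $\Lambda\le CN/J$ is the expected count. Both $\Lambda$ and $p$ are linear in $(t,\xi,\zeta)$. Expand the exponential. Terms of total degree at most $k$ cancel between the priors, and the remaining terms have total mass at most

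$$\sum_{i+l>k}\frac{\Lambda^{i+l}}{i!\,l!}\le C(N/J)^{k+1}.$$

Summing over cubes, the two mixture laws of the process are within total variation distance $CN(N/J)^k\le C/N$.

On the other hand,

$$\tau:=E\{(-1)^V/t\}=2^{-k-1}\int_0^\infty e^{-x}\{1-e^{-x/(k+1)}\}^{k+1}dx>0,$$

and

$$
\begin{aligned}
M\Big(P^\star Y-\frac12\Big)&=\frac1J\sum_j\Big\{\frac{\delta_2\zeta_j}2\int\varphi+\frac{a_0\delta_1\delta_2\,\xi_j\zeta_j}{4t_j}\Big\}\\
&=\pm\frac{a_0\tau\delta_1\delta_2}4+O_P(J^{-1/2}).
\end{aligned}
$$

Here $M\le3$, and $\delta_1\delta_2$ is of larger order than $m^{-1/2}\ge J^{-1/2}$. Let $F$ indicate that the mean outcome in the dataset exceeds $1/2$. Then $\theta$ tends to one in probability under one prior and to zero under the other. This proves (S8). In the smooth model, if $2(\alpha+\beta)/d<\mu<1$, the conditions of (S8) hold for large $k$.

#### Inconsistency of every study at the size of the source

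Suppose $m\ge cN$. Take $W$ uniform, $g=1/2$, treated risk $1/2$, and $Q=1/2\pm N^{-1/2}/8$. The Kullback–Leibler divergence between the two source laws is bounded, so their total variation distance is bounded away from one. For the score just used, the central limit theorem shows that the two values of $\theta$ differ by at least a positive constant. Hence $\liminf R>0$.

Together with (S6) and (S8), this proves Theorem 1(b) and the remaining claims of Theorem 2. In the boundary case $\mu=1>\mu^*$, apply the present argument along subsequences with $m\ge cN$, and (S6) or (S8) along subsequences with $m=o(N)$. ∎

#### Inconsistency of studies based on fits tuned for prediction

We now prove Theorem 3. The argument is a bias–variance trade-off in the spirit of Derumigny and Schmidt-Hieber (2023).

Put $h_0=N^{-1/(2\beta+d)}$, $h=\omega h_0$ and $\delta=c_0h^\beta$, with $1/h$ an integer. Let $\omega\to0$ slowly enough that $\omega\ge1/\log N$ and $m\delta^2\to\infty$. Take $W$ uniform, $g=1/2$, treated risk $1/2$, and $Q=1/2+\delta\sigma$, with $\sigma=\sum_j\sigma_j\varphi_j$ as before. With probability tending to one, each cube holds at most $2Nh^d$ source records. We work on this event.

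Given the source, the signs are independent. Denote their posterior means by $\bar\sigma_j$. Conditionally on the covariates, let $f_\pm$ be the two likelihoods for cube $j$. Then

$$E\bar\sigma_j^2=\frac12\int\frac{(f_+-f_-)^2}{f_++f_-}\le\int(\sqrt{f_+}-\sqrt{f_-})^2\le CNh^d\delta^2 .$$

Thus $\sum_j\bar\sigma_j^2=O_P(N\delta^2)$.

The mean of $\sigma(W)(Y-1/2)$ in the simulation is $\sum_jc_j\sigma_j$, where $c_j=P_N\{\varphi_j(\tilde Q-1/2)\}$. By the Cauchy–Schwarz inequality and the assumed accuracy of $\tilde Q$,

$$\sum_jc_j^2\le2h^dP_N(\tilde Q-1/2)^2=O_P(h^dh_0^{2\beta})=O_P(\omega^d/N).$$

The posterior mean of $\sum_jc_j\sigma_j$ is therefore $O_P(\delta\omega^{d/2})$, and its posterior variance is $O_P(1/N)=o_P(\delta^2)$. So the simulated mean is $o_P(\delta)$, whereas the mean under $P^\star$ is $a_0\delta$.

Let $F$ indicate that the dataset average of $\sigma(W)(Y-1/2)$ exceeds $a_0\delta/2$. Since $m\delta^2\to\infty$, Chebyshev's inequality gives $\theta\to1$, while the expected value reported by the study tends to zero on average over the signs. For a fitted propensity score, take $Q=1/2$ and $g=1/2+\delta\sigma$, and repeat the argument with $(A,\alpha)$ in place of $(Y,\beta)$. ∎
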